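\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\pt}{\mathrm{pt}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Smith--Treumann theory and the real G\"ottsche formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Smith restriction to carry the Fock space structure on Hilbert schemes of
points of a real surface over to their real loci. For surfaces without $2$-torsion
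this has two consequences: (a) a product formula for all mod $2$ Betti numbers of all
the real Hilbert schemes, when the surface is Galois-maximal and has a real point;
(b) a criterion for the maximality of the Hilbert scheme of $n$ points, for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topology of real Hilbert schemes}

Let $X$ be a smooth projective surface, and let $X^{[n]}$ be its Hilbert scheme of $n$
points. The Betti numbers of the complex manifolds $X^{[n]}$ are given by G\"ottsche's
product formula \cite{Go}. Nakajima \cite{Na} and Grojnowski \cite{Gr} explained this
formula: the cohomology groups of these manifolds together form a Fock space.

If $X$ is defined over $\R$ then so is $X^{[n]}$, and one can ask for the mod $2$ Betti
numbers of $X^{[n]}(\R)$. By the Smith--Thom inequality their sum is at most the
corresponding sum for $X^{[n]}(\C)$. A real variety for which equality holds is called
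\emph{maximal}, and one would like to know in particular when $X^{[n]}$ is maximal.

Kharlamov and R\u asdeaconu found the Euler characteristic of $X^{[n]}(\R)$ for all $n$
\cite{KR1}, and studied its Betti numbers for $n=2$ \cite{KR2}. They discovered that
maximality can be lost: if $X$ is maximal and $H^1(X(\C);\F_2)=0$, then $X^{[2]}$ is
maximal only when $X(\R)$ is connected. (Symmetric powers of maximal varieties are
always maximal \cite{Fr}.) Fu \cite{Fu} gave conditions on $X$ which ensure that all the
$X^{[n]}$ are maximal. To our knowledge, neither a formula for the Betti numbers nor a
criterion for maximality was known for general $n$.

\subsection{Overview}

We provide both. The method, classical Smith theory, has a parallel in the proof of the linkage principle by
Riche and Williamson \cite{RW}, which builds on Treumann's form of Smith theory
\cite{Tr}. Suppose that a group of prime order $\ell$ acts, take coefficients of
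characteristic $\ell$, and discard the free modules. Restriction to the fixed points
then commutes with pullback and pushforward, so an algebraic structure defined by
correspondences passes to the fixed locus. The price is that the cohomological grading
is forgotten.

In \cite{RW} the group consists of roots of unity acting on an affine Grassmannian, and
representation theory is read off from the fixed points. Here the group is generated by
complex conjugation, and the fixed points are read off from the Fock space. We only
need the Smith category of a point, where the theory comes down to Borel's localization
theorem. Two further ingredients are required: an integral basis of the Fock space on
which conjugation is visible, and a way of restoring the grading.

\subsection{Main theorems}
\label{ss:main}

Let $X$ be a smooth, projective, geometrically connected surface over $\R$, and let
$\sigma$ be complex conjugation. Assume that $H^*(X(\C);\Z)$ has no $2$-torsion and that
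$X(\R)\neq\varnothing$. Assume also that $X$ is \emph{Galois-maximal}, i.e.\ that the
Borel spectral sequence of $\sigma$ degenerates modulo $2$. This last condition holds if
$b_1(X)=0$ and if $X$ is maximal.

A lattice with involution is a direct sum of copies of $\Z_+$, $\Z_-$ and $\Z[\sigma]$,
where $\sigma$ acts on $\Z_\pm$ by $\pm1$. By Lemma~\ref{lem:surface} below, modulo torsion
we can write
\begin{equation}
\label{eq:lattices}
H^1(X;\Z)=\Z_+^{g}\oplus\Z_-^{g}\oplus\Z[\sigma]^{h},\qquad
H^2(X;\Z)=\Z_+^{2r}\oplus\Z_-^{a}\oplus\Z[\sigma]^{c}.
\end{equation}
Denote by $P(Y)\in\Z[t]$ the mod $2$ Poincar\'e polynomial of a space $Y$.

\begin{thm}
\label{thm:main}
Each $X^{[n]}$ is Galois-maximal, and
$\sum_{n\ge0}P(X^{[n]}(\R))\,q^n=\prod_{k\ge1}A_kB_kC_k$, where
\begin{align*}
A_k&=\frac{\bigl[(1+t^{k-1}q^k)(1+t^kq^k)^2(1+t^{k+1}q^k)\bigr]^g}
{(1-t^{k-1}q^k)(1-t^kq^k)^a(1-t^{k+1}q^k)},\\
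B_k&=\bigl[(1+t^{2k-2}q^{2k-1})(1+t^{2k}q^{2k-1})\bigr]^r,\\
C_k&=\frac{\bigl[(1+t^{2k-1}q^{2k})(1+t^{2k+1}q^{2k})\bigr]^h}{(1-t^{2k}q^{2k})^c}.
\end{align*}
\end{thm}

If $b_1(X)=0$, for instance if $X$ is a K3 surface or is geometrically rational, then
$g=h=0$, the number of components of $X(\R)$ is $r+1$, and $a$ is the first mod $2$ Betti
number of $X(\R)$. The Betti numbers of $X^{[n]}(\R)$ are then determined by those of
$X(\R)$ and $X(\C)$.

The factors $B_k$ are responsible for the phenomenon found in \cite{KR2}. A summand
$\Z_+$ of $H^2$ generates a copy of the ring of symmetric functions, on which $\sigma$
acts by transposing partitions. Only the self-conjugate partitions survive Smith
restriction.

Our second result needs no assumption on real points or on Galois-maximality.

\begin{thm}
\label{thm:maximal}
Let $X$ be a smooth, projective, geometrically connected surface over $\R$ such that
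$H^*(X(\C);\Z)$ has no $2$-torsion, and let $n\ge2$. Then $X^{[n]}$ is maximal if and only
if $X$ is maximal and $X(\R)$ has exactly $1+\frac12b_1(X)$ connected components.
\end{thm}

In particular, the answer is independent of $n\ge2$.

\begin{rmk}
We do not treat surfaces with $2$-torsion. Nor do we compute the Betti numbers when $X$
is not Galois-maximal or has no real point.
\end{rmk}

\subsection{Integral cohomology}

An integral basis of $H^*(X^{[n]};\Z)$ modulo torsion was found by Qin--Wang \cite{QW} and
Li--Qin \cite{LQ} when $b_1(X)=0$. In Theorem~\ref{thm:basis} we give one for every
surface. The strategy is theirs: construct enough integral classes, and check that they
span a unimodular lattice. We choose the classes so that they come from real
correspondences and Real vector bundles. This gives each of them a lower bound for the
degrees in which it can restrict to the real locus. Poincar\'e duality forces all these
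bounds to be attained, and this restores the grading.

\subsection{Notation}

We identify a real variety $Y$ with the space $Y(\C)$, so that $Y(\R)=Y^\sigma$. We set
$\Sigma=\langle\sigma\rangle$. Cohomology has coefficients in $\F_2$ unless stated
otherwise. Outside the proof of Lemma~\ref{lem:surface}\eqref{it:bundle}, integral
cohomology is taken modulo torsion. For a partition $\lambda$ with $m_k$ parts equal to
$k$, we set $\ell(\lambda)=\sum m_k$ and $z_\lambda=\prod k^{m_k}m_k!$. The ring of
symmetric functions over $\Z$ is denoted $\Lambda$.

\section{Smith theory for real varieties}

\subsection{Smith restriction}

For a finite-dimensional $\F_2[\Sigma]$-module $V$ we set
\[
\Sm(V)=\ker(1+\sigma)/\operatorname{im}(1+\sigma).
\]
This is the image of $V$ in the Smith category of a point, the quotient of the bounded
derived category of such modules by the perfect complexes. Every module is a sum of
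trivial and free ones, so $\Sm(V\otimes V')=\Sm(V)\otimes\Sm(V')$.

Let $Y$ be a closed manifold with a smooth involution. Write $H^*_\Sigma(\pt)=\F_2[u]$.
Restricting to $Y^\sigma$ and setting $u=1$, we obtain the \emph{Smith restriction}
\[
H^*_\Sigma(Y)\to H^*(Y^\sigma),\qquad\xi\mapsto\xi^\sigma .
\]
By the localization theorem \cite{Bo}, inverting $u$ in the Borel spectral sequence
gives a spectral sequence
\begin{equation}
\label{eq:ss}
\Sm(H^*(Y))[u^{\pm1}]\Rightarrow H^*(Y^\sigma)[u^{\pm1}].
\end{equation}
Hence $\dim H^*(Y^\sigma)\le\dim\Sm(H^*(Y))\le\dim H^*(Y)$.

Say that a class in $H^*(Y)$ \emph{lifts} if it comes from $H^*_\Sigma(Y)$. Classes in the
image of $1+\sigma$ lift by transfer, with zero Smith restriction. The first inequality
is an equality iff every invariant class lifts, i.e.\ iff $Y$ is Galois-maximal. Both are
equalities iff every class lifts, i.e.\ iff $Y$ is maximal.

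Smith restriction commutes with products and pullbacks. For an equivariant map
$f:Y\to Y'$ the localization formula reads
\begin{equation}
\label{eq:push}
(f_*\xi)^\sigma=w'\cdot f^\sigma_*(\xi^\sigma/w),
\end{equation}
where $w$, $w'$ are the total Stiefel--Whitney classes of the normal bundles of the fixed
loci.

\subsection{Levels}

We say that a homogeneous class in $H^*(Y)$ \emph{has level $\ge d$} if it has a lift
$\xi$ of the same degree with $\xi^\sigma\in H^{\ge d}(Y^\sigma)$. This notion goes back to
Kalinin \cite{Kal}. Lower bounds on levels add under products and are preserved by
pullback. Suppose that $Y^\sigma$ and $(Y')^\sigma$ have pure dimensions $m$ and $m'$. Then
\eqref{eq:push} shows that $f_*$ shifts these bounds by $m'-m$.

\begin{lem}
\label{lem:levels}
Let $Y$, $Y'$ be smooth projective real varieties.
\begin{enumerate}
\item
\label{it:corr}
A $\sigma$-stable subvariety of $Y\times Y'$ of complex dimension $m$ sends classes of level
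$\ge d$ on $Y$ to classes of level $\ge d+\dim Y'-m$ on $Y'$.
\item
\label{it:chern}
On any closed manifold with involution, the $j$-th Chern class of an element of Atiyah's
Real $K$-theory \cite{At} has level $\ge j$.
\item
\label{it:norm}
Endow $Y\times Y$ with the real structure $(y,y')\mapsto(\sigma y',\sigma y)$. For any
$\xi\in H^j(Y)$, the class $\xi\boxtimes\sigma\xi$ has level $\ge j$.
\end{enumerate}
\end{lem}

\begin{proof}
A $\sigma$-stable subvariety of codimension $j$ has an equivariant class. Its Smith
restriction is supported on the real points of the subvariety, which have codimension at
least $j$. So this class has level $\ge j$, and \eqref{it:corr} follows.

Real bundles have equivariant Chern classes \cite{Kah}. On the fixed locus such a bundle
is the complexification of a real one. If the latter has Stiefel--Whitney roots $x_i$,
the total equivariant Chern class restricts modulo $2$ to $\prod_i(1+x_i(x_i+u))$. This
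gives \eqref{it:chern}, for virtual bundles as well.

In \eqref{it:norm}, the map $1\times\sigma$ identifies the involution with the exchange of
the factors. Steenrod's external square lifts $\xi\boxtimes\xi$, and its Smith restriction
is $\sum_i\mathrm{Sq}^i\xi$.
\end{proof}

\subsection{Restoring the grading}

Let $Y$ be a smooth projective real variety of dimension $N$.

\begin{prop}
\label{prop:regrade}
Let $\xi_i$ be classes of level $\ge d_i$ whose images form a basis of $\Sm(H^*(Y))$. Assume
that the multiset $\{d_i\}$ is stable under $d\mapsto N-d$. Then $Y$ is Galois-maximal and
$P(Y^\sigma)=\sum_it^{d_i}$.
\end{prop}

\begin{proof}
The spectral sequence \eqref{eq:ss} is spanned by permanent cycles, so it degenerates. The
Smith restrictions of the chosen lifts therefore form a basis of $H^*(Y^\sigma)$. Hence
\[
\dim H^{\ge j}(Y^\sigma)\ge\#\{i\mid d_i\ge j\}\qquad\text{for all $j\ge1$.}
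\]
Sum these inequalities over $j$. The left-hand sides add up to
$\frac N2\dim H^*(Y^\sigma)$ by Poincar\'e duality on $Y^\sigma$. The right-hand sides add up
to the same number, by our symmetry assumption. So each inequality is an equality.
\end{proof}

Now assume that $Y$ is Galois-maximal. Set $V_i=\Sm(H^i(Y))$, and let
$V_i^{\ge d}\subset V_i$ consist of the images of the classes of level $\ge d$.

\begin{lem}
\label{lem:dual}
We have $\dim H^d(Y^\sigma)=\sum_i\dim V_i^{\ge d}/V_i^{\ge d+1}$. For the intersection
pairing, the annihilator of $V_i^{\ge d}$ is $V_{2N-i}^{\ge N+1-d}$.
\end{lem}

\begin{proof}
Let $K_i\subset H^*(Y^\sigma)$ be the Smith restriction of $H^i_\Sigma(Y)$. These subspaces
increase with $i$, and $K_i/K_{i-1}=V_i$ since \eqref{eq:ss} degenerates. The filtration
$V_i^{\ge d}$ is induced by the filtration $H^{\ge d}(Y^\sigma)$, which gives the first claim.

Consider the perfect pairing $(x,x')\mapsto\int_{Y^\sigma}xx'/w$. The orthogonal of
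$H^{\ge d}$ is $H^{\ge N+1-d}$. By \eqref{eq:push}, the pairing vanishes on
$K_i\times K_{2N-1-i}$ and induces the intersection pairing on $V_i\times V_{2N-i}$. So the
orthogonal of $K_i$ is $K_{2N-1-i}$, by dimensions. The two filtrations are thus self-dual,
and the second claim follows.
\end{proof}

\section{Integral cohomology of Hilbert schemes}
\label{sec:integral}

In this section $X$ is any connected smooth projective complex surface.

\subsection{The Fock space}

Set $\bH=\bigoplus_nH^*(X^{[n]};\Q)$, and call $n$ the \emph{weight}. The pairs $(x,Z)$ with
$Z$ supported at $x$ form a subvariety of $X\times X^{[k]}$ of dimension $k+1$. As a
correspondence, it sends $\alpha\in H^i(X;\Q)$ to a class
\[
p_k(\alpha)\in H^{i+2k-2}(X^{[k]};\Q).
\]
By \cite{Na,Gr}, the creation operators identify $\bH$ with the free supercommutative algebra
on the spaces $p_k(H^*(X;\Q))$, $k\ge1$. Unless we speak of Chern polynomials, products in
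$\bH$ refer to this structure and not to the cup product. The intersection pairing of two
monomials is a sum over all matchings of their factors, with Koszul signs, starting from
\begin{equation}
\label{eq:pairing}
\langle p_k(\alpha),p_l(\beta)\rangle=\delta_{k,l}(-1)^{k-1}k\int_X\alpha\beta;
\end{equation}
see \cite{Na,ES2}.

Let $\Gamma_{m,m'}\subset X^{[m]}\times X^{[m']}\times X^{[m+m']}$ be the closure of the set of
triples $(Z,Z',Z\sqcup Z')$ with $Z$ and $Z'$ disjoint. It has dimension $2(m+m')$. The
following description of the product is in the spirit of \cite{QW}.

\begin{lem}
\label{lem:union}
The correspondences $\Gamma_{m,m'}$ induce the product of $\bH$. In particular, a product of
integral classes is integral.
\end{lem}

\begin{proof}
For $\mathbf k=(k_1,\dots,k_s)$ with sum $n$, let $Y_{\mathbf k}\subset X^s\times X^{[n]}$
consist of the $(x_1,\dots,x_s,Z)$ such that $Z$ has cycle $\sum k_ix_i$. The punctual Hilbert
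scheme of length $k$ is irreducible of dimension $k-1$. So the part of $Y_{\mathbf k}$ where
the $x_i$ take $j$ distinct values has dimension $n+j$, and $Y_{\mathbf k}$ has a single
component $C_{\mathbf k}$ of top dimension $n+s$.

The composite of the correspondences defining the creation operators is a Borel--Moore class
of complex dimension $n+s$ on $Y_{\mathbf k}$. It is therefore a multiple of $[C_{\mathbf k}]$.
The multiple is $1$, as one sees where the $x_i$ are distinct. Thus $C_{\mathbf k}$ sends
$\alpha_1\boxtimes\dots\boxtimes\alpha_s$ to $p_{k_1}(\alpha_1)\cdots p_{k_s}(\alpha_s)$. The same
argument shows that the composite of $\Gamma_{m,m'}$ with $C_{\mathbf k}\times C_{\mathbf k'}$ is
$C_{\mathbf k\mathbf k'}$, where $\mathbf k\mathbf k'$ is the concatenation.
\end{proof}

\subsection{Tautological classes}
\label{ss:taut}

Let $S$ be a point or a circle, and let $L$ be a topological complex line bundle on
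$X\times S$. Multiply $L$ by the class of the structure sheaf of the universal subscheme, and
push forward along $X$ in $K$-theory. This defines $L^{[k]}\in K(X^{[k]}\times S)$. We extend
$p_k$ linearly over $H^*(S;\Q)$, and for a class $\alpha$ of degree $2$ we set
\[
E(\alpha,z)=\sum_{k\ge0}e_k(\alpha)z^k
=\exp\Bigl(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,p_k(\alpha)z^k\Bigr).
\]
Lehn's formula \cite[Theorem~4.6]{Le} states that
$\sum_kc(L^{[k]})=\exp\bigl(\sum_k(-1)^{k-1}p_k(1+c_1(L))/k\bigr)$. In particular,
\begin{equation}
\label{eq:lehn}
c_k(L^{[k]})=e_k(c_1(L)).
\end{equation}

Lehn takes $L$ algebraic and $S$ a point, but his proof applies in our setting. Its first step
compares $L^{[k]}$ and $L^{[k+1]}$ on the nested Hilbert scheme. This comparison comes from an
exact sequence of structure sheaves of universal subschemes, so it holds in topological
$K$-theory. Its second step uses commutation relations, which he proves for arbitrary
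cohomology classes. Both steps are linear over $H^*(S;\Q)$.

By \eqref{eq:lehn}, the class $e_k(\alpha)$ is integral for $\alpha\in H^2(X;\Z)$. Next let
$\beta\in H^1(X;\Z)$, let $S$ be a circle, and take $c_1(L)=\beta\boxtimes s$, where $s$
generates $H^1(S;\Z)$. Since $s^2=0$, we find that
\begin{equation}
\label{eq:odd}
x_k(\beta):=\tfrac1k\,p_k(\beta)=\pm\int_Sc_k(L^{[k]})
\end{equation}
is integral.

Finally, set $y_\lambda=z_\lambda^{-1}\prod_ip_{\lambda_i}(1)$. Let $\mathbf I\subset\bH$ be the
ideal generated by the $p_k(\alpha)$ with $\deg\alpha>0$, and let $B\subset X$ be a coordinate
ball. Restriction to $B^{[n]}\simeq(\C^2)^{[n]}$ kills $\mathbf I$. It sends the $y_\lambda$ with
$|\lambda|=n$ to a $\Z$-basis of $H^*(B^{[n]};\Z)$ \cite[Theorem~1.1]{LS}. Under cup product this
ring is generated by the Chern classes of $\cO^{[n]}$ \cite{ES1,LS}. So we can choose a Chern
polynomial $\tilde y_\lambda$ of $\cO^{[n]}$, with integer coefficients and of cohomological degree
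$2(n-\ell(\lambda))$, such that
\begin{equation}
\label{eq:ytilde}
\tilde y_\lambda-y_\lambda\in\mathbf I .
\end{equation}

\subsection{An integral basis}

Let $\bF\subset\bH$ be the ring generated by the $e_k(\alpha)$ with $\alpha\in H^2(X;\Z)$. Since
$E(\alpha+\alpha',z)=E(\alpha,z)E(\alpha',z)$, any basis $(\alpha_i)$ of $H^2(X;\Z)$ identifies
$\bF$ with $\Lambda^{\otimes b_2(X)}$. Here $e_k(\alpha_i)$ and $p_k(\alpha_i)$ are the elementary
symmetric functions and the power sums in the $i$-th factor. We set
\begin{equation}
\label{eq:M}
\bM=\bigotimes_{k\ge1}{\textstyle\bigwedge}\,x_k(H^1(X;\Z))\ \otimes\ \bF\ \otimes\
\bigotimes_{k\ge1}{\textstyle\bigwedge}\,p_k(H^3(X;\Z))\ \otimes\ \Z[p_k(\pt):k\ge1].
\end{equation}

\begin{thm}
\label{thm:basis}
Modulo torsion, $\bigoplus_nH^*(X^{[n]};\Z)=\bigoplus_\lambda\tilde y_\lambda\cdot\bM$, where
$\lambda$ runs over all partitions.
\end{thm}

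\begin{proof}
The right-hand side consists of integral classes, by Lemma~\ref{lem:union} and \S\ref{ss:taut}.
So it suffices to show that in each weight it is a unimodular lattice of full rank.

Let $m$ run over a homogeneous basis of $\bM$. The $y_\lambda m$ form a $\Q$-basis of $\bH$. By
\eqref{eq:ytilde}, $\tilde y_\lambda m-y_\lambda m$ is a combination of the $y_{\lambda'}m'$ with
$|\lambda'|<|\lambda|$. The two families therefore have the same Gram determinant, and we may
replace $\tilde y_\lambda$ by $y_\lambda$.

The lattice is now a tensor product of three lattices with bilinear forms, attached to
$H^0\oplus H^4$, to $H^1\oplus H^3$ and to $H^2$. We examine them using \eqref{eq:pairing}.

In the first, $\langle y_\lambda,\prod_ip_{\mu_i}(\pt)\rangle=\pm\delta_{\lambda,\mu}$, and
$H^0$ and $H^4$ are isotropic. In the second,
$\langle x_k(\beta),p_k(\gamma)\rangle=\pm\int\beta\gamma$ for $\beta\in H^1$ and $\gamma\in H^3$,
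and $H^1$ and $H^3$ are isotropic. Both are thus unimodular.

For the third, identify $\bF$ with $\Lambda^{\otimes b_2(X)}$ in two ways, using a basis of
$H^2(X;\Z)$ and the dual basis. The form becomes a tensor power of the Hall pairing of $\Lambda$,
twisted by the involution $\omega:p_k\mapsto(-1)^{k-1}p_k$. This pairing is perfect.
\end{proof}

Totaro \cite{To} proved that if the integral cohomology of $X$ has no $2$-torsion, then neither
does that of $X^{[n]}$. In this case we deduce that
\begin{equation}
\label{eq:mod2}
\bigoplus_nH^*(X^{[n]})=\bigoplus_\lambda\tilde y_\lambda\cdot\bM/2\bM .
\end{equation}

\section{Smith theory for the Fock space}

Throughout this section $X$ satisfies the assumptions of Theorem~\ref{thm:main}.

\subsection{The surface}

Set $V_i=\Sm(H^i(X))$. The summands $\Z_+$ and $\Z_-$ of $H^i(X;\Z)$ give a decomposition
$V_i=V_{i,+}\oplus V_{i,-}$.

\begin{lem}
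\label{lem:surface}
The lattices $H^1(X;\Z)$ and $H^2(X;\Z)$ have the form \eqref{eq:lattices}. Moreover:
\begin{enumerate}
\item
\label{it:bundle}
every $\alpha\in H^2(X;\Z)$ with $\sigma\alpha=-\alpha$ is the first Chern class of a Real line
bundle;
\item
\label{it:H2}
$V_2^{\ge2}$ has dimension $r$ and is contained in $V_{2,+}$;
\item
\label{it:H3}
$V_3=V_3^{\ge1}$ has dimension $2g$, and $V_3^{\ge2}$ has dimension $g$;
\item
\label{it:components}
$X(\R)$ has $1+g+r$ components, and $\dim H^1(X(\R))=2g+a$.
\end{enumerate}
\end{lem}

\begin{proof}
Real line bundles are classified by $H^2_\Sigma(X;\Z_-)$ \cite{Kah}. So for \eqref{it:bundle} it
suffices to know that the Borel spectral sequence with coefficients $\Z_-$ degenerates. This is
due to Krasnov \cite{Kr}, and follows by counting. The Tate version of that spectral sequence is
$2$-periodic. Over one period its second page has dimension $\dim\Sm(H^*(X))$, and its abutment
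has dimension $\dim H^*(X^\sigma)$. These numbers are equal.

Since $\sigma$ exchanges $H^{1,0}$ and $H^{0,1}$, it has trace zero on $H^1$. Hence $V_{1,+}$ and
$V_{1,-}$ have the same dimension $g$. Let $\beta\in H^1(X;\Z)$ satisfy $\sigma\beta=\pm\beta$.
Integrating its harmonic representative from a real point gives an equivariant map
\begin{equation}
\label{eq:circle}
f_\beta:X\to S_\pm,
\end{equation}
where $S_\pm$ is the circle $\R/\Z$ with the involution $\pm1$. So classes in $V_{1,+}$ have lifts
with Smith restriction in $H^1(X^\sigma)$, and classes in $V_{1,-}$ have lifts with Smith
restriction in $H^0(X^\sigma)$. Two lifts of the same element of $V_1$ have Smith restrictions
which differ by a constant. It follows that $V_1^{\ge1}=V_{1,+}$, and clearly $V_1^{\ge2}=0$. Now
Lemma~\ref{lem:dual} gives \eqref{it:H3}.

By \eqref{it:bundle} and Lemma~\ref{lem:levels}\eqref{it:chern} we have $V_{2,-}\subset V_2^{\ge1}$.
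The subspaces $V_{2,+}$ and $V_{2,-}$ are orthogonal, so $V_2^{\ge2}\subset V_{2,+}$ by
Lemma~\ref{lem:dual}. Define $r=\dim V_2^{\ge2}$. The same lemma shows that
\[
P(X^\sigma)=(1+g+r)(1+t^2)+(2g+\dim V_2-2r)\,t.
\]
Thus $\chi(X^\sigma)=2+4r-\dim V_2$. By the Lefschetz formula this number is also
$2+\dim V_{2,+}-\dim V_{2,-}$. Hence $\dim V_{2,+}=2r$, and the remaining claims follow.
\end{proof}

In view of this lemma, we choose a basis of $\Z_+^{2r}\subset H^2(X;\Z)$ in which $r$ vectors have
level $\ge2$ modulo $2$. (Every basis of $V_{2,+}$ lifts to a $\Z$-basis.) The other $r$ vectors have
level $\ge0$. We also decompose $H^3(X)$ into $h$ free modules and $2g$ trivial ones, with $g$
generators of level $\ge2$ and $g$ of level $\ge1$.

\subsection{The action of conjugation}

Conjugation multiplies the class of a real cycle of codimension $j$ by $(-1)^j$, and it preserves
the orientations of the $X^{[n]}$. By Lemma~\ref{lem:union} it therefore acts on $\bH$ by a ring
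automorphism. We have
\[
\sigma p_k(\alpha)=(-1)^{k-1}p_k(\sigma\alpha),\qquad
\sigma E(\alpha,z)=E(-\sigma\alpha,-z),\qquad
\sigma\tilde y_\lambda=\pm\tilde y_\lambda .
\]
So \eqref{eq:mod2} is a decomposition of $\Sigma$-modules. By \eqref{eq:M}, the module $\bM/2\bM$ is a
tensor product of modules attached to the indecomposable summands of $H^1,\dots,H^4$. Only one kind
of factor requires an argument: on the copy of $\Lambda$ attached to a summand $\Z_+\subset H^2$, the
involution $\sigma$ acts as $\omega$.

\begin{lem}
\label{lem:omega}
For the involution $\omega$, the products of distinct odd power sums form a basis of
$\Sm(\Lambda/2\Lambda)$.
\end{lem}

\begin{proof}
The involution $\omega$ transposes the Schur functions, so the $s_\nu$ with $\nu$ self-conjugate form
a basis. Let $\lambda$ have distinct odd parts. Then $p_\lambda=\sum_\nu\chi^\nu(\lambda)s_\nu$ is
invariant. For self-conjugate $\nu$, Frobenius's description of the split characters of the
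alternating groups \cite[\S2.5]{JK} shows that $\chi^\nu(\lambda)=\pm1$ if $\lambda$ lists the diagonal
hook lengths of $\nu$, and that $\chi^\nu(\lambda)$ is even otherwise. Taking diagonal hook lengths is
a bijection from self-conjugate partitions to partitions with distinct odd parts.
\end{proof}

\subsection{A basis with levels}

Consider the following classes, where $k\ge1$ and where $\beta$, $\alpha$, $\gamma$ denote the chosen
generators of the indicated summands.
\[
\begin{array}{l|c|l|c|c|l}
\text{summand}&\text{number}&\text{class}&\text{weight}&\text{level}\ge&\text{type}\\
\hline
\Z_-\subset H^1&g&x_k(\beta)&k&k-1&\text{exterior}\\
\Z_+\subset H^1&g&x_k(\beta)&k&k&\text{exterior}\\
\Z[\sigma]\subset H^1&h&x_k(\beta)\cdot\sigma x_k(\beta)&2k&2k-1&\text{exterior}\\
\Z_-\subset H^2&a&e_k(\alpha)&k&k&\text{polynomial}\\
\Z_+\subset H^2&r&p_{2k-1}(\alpha)&2k-1&2k-2&\text{exterior}\\
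\Z_+\subset H^2&r&p_{2k-1}(\alpha)&2k-1&2k&\text{exterior}\\
\Z[\sigma]\subset H^2&c&e_k(\alpha)\cdot\sigma e_k(\alpha)&2k&2k&\text{polynomial}\\
\F_2\subset H^3&g&p_k(\gamma)&k&k&\text{exterior}\\
\F_2\subset H^3&g&p_k(\gamma)&k&k+1&\text{exterior}\\
\F_2[\sigma]\subset H^3&h&p_k(\gamma)\cdot\sigma p_k(\gamma)&2k&2k+1&\text{exterior}\\
H^4&1&p_k(\pt)&k&k+1&\text{polynomial}
\end{array}
\]
Call a monomial in these classes \emph{admissible} if each class of exterior type occurs in it at most
once.

\begin{prop}
\label{prop:basis}
The classes $\tilde y_\lambda m$, with $\lambda$ a partition and $m$ admissible, form a basis of
$\bigoplus_n\Sm(H^*(X^{[n]}))$. Such a class has level at least $|\lambda|-\ell(\lambda)$ plus the sum of
the tabulated levels of the factors of $m$.
\end{prop}

\begin{proof}
Since $\Sm$ commutes with tensor products, the first claim can be checked on each factor of
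$\bM/2\bM$. For $\Z_+\subset H^2$ it is Lemma~\ref{lem:omega}. For the other summands of rank one,
$\sigma$ acts trivially modulo $2$. For a free summand, $\sigma$ permutes the monomials in two sets of
variables by exchanging the two sets. The fixed monomials are those of the table.

We turn to levels. The correspondences $\Gamma_{m,m'}$ are real and have the same dimension as their
targets. So lower bounds on levels add under the product of $\bH$, by Lemma~\ref{lem:union} and
Lemma~\ref{lem:levels}\eqref{it:corr}. It remains to treat each generator.

The bundle $\cO^{[n]}$ is Real. So $\tilde y_\lambda$ has level $\ge|\lambda|-\ell(\lambda)$ by
Lemma~\ref{lem:levels}\eqref{it:chern}.

If a class $\alpha$ on $X$ has level $\ge d$, then $p_k(\alpha)$ has level $\ge d+k-1$ by
Lemma~\ref{lem:levels}\eqref{it:corr}. The class of a real point has level $\ge2$. This covers the rows
for $\Z_+\subset H^2$, for $\F_2\subset H^3$ and for $H^4$.

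For a summand $\Z_-\subset H^2$, let $L$ be a Real line bundle with $c_1(L)=\alpha$, as in
Lemma~\ref{lem:surface}\eqref{it:bundle}. The universal subscheme is defined over $\R$, and pushforward
along $X$ exists in Real $K$-theory \cite{At}. So $L^{[k]}$ is a Real class, and $e_k(\alpha)$ has level
$\ge k$ by \eqref{eq:lehn}.

For a summand $\Z_\pm\subset H^1$, note that $S_\pm\times S_\mp$ is a real elliptic curve, which carries a
Real line bundle of degree one. Let $L$ be its pullback to $X\times S_\mp$ under $f_\beta\times1$; see
\eqref{eq:circle}. As before, $c_k(L^{[k]})$ has level $\ge k$. The fixed locus of $S_\mp$ has dimension $0$
for the upper sign and $1$ for the lower sign. So by \eqref{eq:odd} and \eqref{eq:push}, $x_k(\beta)$ has
level $\ge k$ in the first case and $\ge k-1$ in the second.

Finally, $\Gamma_{k,k}$ is also stable under the real structure of Lemma~\ref{lem:levels}\eqref{it:norm} on
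$X^{[k]}\times X^{[k]}$. Hence $\xi\cdot\sigma\xi$ has level $\ge j$ for any $\xi\in H^j(X^{[k]})$. We apply
this to $x_k(\beta)$, $e_k(\alpha)$ and $p_k(\gamma)$, whose degrees are $2k-1$, $2k$ and $2k+1$.
\end{proof}

\section{Applications in real algebraic geometry}

\subsection{The real G\"ottsche formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Count each basis element of Proposition~\ref{prop:basis} by $t^dq^n$, where $n$ is its weight and $d$ is the
stated bound on its level. The classes $\tilde y_\lambda$ contribute $\prod_k(1-t^{k-1}q^k)^{-1}$. Together
with the table, this gives the series $\prod_kA_kB_kC_k$. Each of $A_k$, $B_k$, $C_k$ is invariant under
$(t,q)\mapsto(t^{-1},t^2q)$. So in weight $n$ the bounds are symmetric under $d\mapsto2n-d$. Since
$\dim X^{[n]}=2n$, Proposition~\ref{prop:regrade} applies.
\end{proof}

\begin{rmk}
Let $X$ be an ellipsoid in $\mathbb P^3$, so that $c=1$ and $g=h=r=a=0$. The theorem gives
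$P(X^{[2]}(\R))=1+t+2t^2+t^3+t^4$. This can be seen directly. The variety $X^{[2]}$ is the blow-up of the
Grassmannian of lines in $\mathbb P^3$ along two disjoint conjugate conics, so its real locus is the
Grassmannian of planes in $\R^4$.
\end{rmk}

\subsection{Maximality}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
We first assume that $X^{[n]}$ is maximal, and show that $X$ is maximal.

Let $\delta:H^*(X^{[n]})\to H^*(X\times X^{[n-1]})$ be the transpose of the product map. It is induced by a
real correspondence, so its image consists of classes which lift. Let $\alpha$ belong to a basis of
$H^2(X;\Z)$. By \eqref{eq:pairing}, the composite of $\delta$ with the product map acts on polynomials in the
$p_k(\alpha)$ as $p_1(\alpha)\,\partial/\partial p_1(\alpha)$. It thus sends $e_n(\alpha)$ to
$e_1(\alpha)e_{n-1}(\alpha)$, which is nonzero modulo $2$ by \eqref{eq:mod2}. By Poincar\'e duality there is a
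class $\xi$ with
\[
\int_{X\times X^{[n-1]}}\delta(e_n(\alpha))\cup\delta(\xi)\neq0.
\]
The integrand lifts, so \eqref{eq:push} shows that $X\times X^{[n-1]}$ has a real point. Hence so does $X$.

The map $H^*(X)\to H^*(X^{[n]})$ given by $\eta\mapsto p_1(\eta)\,p_1(\pt)^{n-1}$ is injective by
\eqref{eq:mod2}. Its transpose is therefore surjective. As $\pt$ is the class of a real point, this transpose
preserves the classes which lift. So every class on $X$ lifts, and $X$ is maximal.

From now on we may assume that $X$ is maximal. Then Theorem~\ref{thm:main} applies, with $h=c=0$, $b_1(X)=2g$
and $b_2(X)=a+2r$. Set
\[
D=\prod_{k\ge1}\frac{(1+q^k)^{4g}}{(1-q^k)^{a+2}}.
\]
By \eqref{eq:mod2} and Theorem~\ref{thm:main}, the total mod $2$ Betti numbers of $X^{[n]}(\C)$ and
$X^{[n]}(\R)$ have generating series
\[
D\cdot\prod_{k\ge1}(1-q^k)^{-2r}\qquad\text{and}\qquad D\cdot\prod_{k\ge1}(1+q^{2k-1})^{2r}
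\]
respectively. These series agree if $r=0$.

Suppose that $r>0$. The series $\prod(1-q^k)^{-1}$ counts all partitions, and $\prod(1+q^{2k-1})$ counts the
self-conjugate ones. So the difference of their $2r$-th powers has nonnegative coefficients, and its
coefficient of $q^2$ is $4r$. All coefficients of $D$ are positive, so the two series differ in every degree
$n\ge2$.

Thus $X^{[n]}$ is maximal iff $r=0$. By Lemma~\ref{lem:surface}\eqref{it:components}, this means that $X(\R)$
has $1+g=1+\frac12b_1(X)$ components.
\end{proof}

The proof also gives the Smith--Thom deficiency of every $X^{[n]}$ when $X$ is maximal. For $n=2$ it is $4r$.
When $b_1(X)=0$, this recovers the criterion of \cite{KR2} recalled in the introduction.

\begin{thebibliography}{KR2}

\bibitem[At]{At} M.~F.~Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. \textbf{17} (1966).

\bibitem[Bo]{Bo} A.~Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, 1960.

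\bibitem[ES1]{ES1} G.~Ellingsrud, S.~A.~Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of
$\mathbb P^2$}, J. Reine Angew. Math. \textbf{441} (1993).

\bibitem[ES2]{ES2} G.~Ellingsrud, S.~A.~Str\o mme, \emph{An intersection number for the punctual Hilbert scheme
of a surface}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem[Fr]{Fr} M.~Franz, \emph{Symmetric products of equivariantly formal spaces}, Canad. Math. Bull.
\textbf{61} (2018).

\bibitem[Fu]{Fu} L.~Fu, \emph{Maximal real varieties from moduli constructions}, preprint, 2023.

\bibitem[G\"o]{Go} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective
surface}, Math. Ann. \textbf{286} (1990).

\bibitem[Gr]{Gr} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators},
Math. Res. Lett. \textbf{3} (1996).

\bibitem[JK]{JK} G.~James, A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley,
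1981.

\bibitem[Kah]{Kah} B.~Kahn, \emph{Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel
r\'eel}, Comm. Algebra \textbf{15} (1987).

\bibitem[Kal]{Kal} I.~Kalinin, \emph{Cohomological characteristics of real projective hypersurfaces}, Algebra i
Analiz \textbf{3} (1991).

\bibitem[KR1]{KR1} V.~Kharlamov, R.~R\u asdeaconu, \emph{Counting real rational curves on K3 surfaces}, Int. Math.
Res. Not. (2015).

\bibitem[KR2]{KR2} V.~Kharlamov, R.~R\u asdeaconu, \emph{Unexpected loss of maximality: the case of Hilbert squares
of real surfaces}, preprint, 2023.

\bibitem[Kr]{Kr} V.~A.~Krasnov, \emph{Harnack--Thom inequalities for mappings of real algebraic varieties}, Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983).

\bibitem[Le]{Le} M.~Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces},
Invent. Math. \textbf{136} (1999).

\bibitem[LS]{LS} M.~Lehn, C.~Sorger, \emph{Symmetric groups and the cup product on the cohomology of Hilbert
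schemes}, Duke Math. J. \textbf{110} (2001).

\bibitem[LQ]{LQ} W.-P.~Li, Z.~Qin, \emph{Integral cohomology of Hilbert schemes of points on surfaces}, Comm. Anal.
Geom. \textbf{16} (2008).

\bibitem[Na]{Na} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann.
of Math. \textbf{145} (1997).

\bibitem[QW]{QW} Z.~Qin, W.~Wang, \emph{Integral operators and integral cohomology classes of Hilbert schemes},
Math. Ann. \textbf{331} (2005).

\bibitem[RW]{RW} S.~Riche, G.~Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ. Math. IH\'ES
\textbf{136} (2022).

\bibitem[To]{To} B.~Totaro, \emph{The integral cohomology of the Hilbert scheme of points on a surface}, Forum Math.
Sigma \textbf{8} (2020).

\bibitem[Tr]{Tr} D.~Treumann, \emph{Smith theory and geometric Hecke algebras}, Math. Ann. \textbf{375} (2019).

\end{thebibliography}

\end{document}
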